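\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Quasi-canonical modules via Gauss's lemma]
{Quasi-Canonical Modules of Modular Rings of Invariants via Gauss's Lemma}
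\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A50 (primary), 13B05, 13C20 (secondary)}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Fleischmann and Woodcock
which determines the quasi-canonical module, and its ideal class, for the
invariant ring of a finite group acting on a factorial domain.
Ramification theory is replaced by one polynomial identity and Gauss's lemma.
The same identity yields Nakajima's description of the class group, which is
therefore proved along the way. No separability over the parameter algebra
is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let a finite group $G\subseteq{\rm GL}(V)$ act on the polynomial ring $k[V]$
over a field $k$, and suppose for the moment that $G$ has no
pseudo-reflections. If $|G|$ is invertible in $k$, Watanabe \cite{Wat} showed
that $k[V]^G$ is Gorenstein exactly when $G\subseteq{\rm SL}(V)$.
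Braun \cite{Braun} proved a modular version, in which the Gorenstein property
is replaced by freeness of the canonical module. For linear groups which may
contain pseudo-reflections, the canonical module was determined by Broer
\cite[Corollary~7]{Broer}; see \cite[Theorem~2.2]{MSW} for a recent statement.
Fleischmann and Woodcock \cite{FW} obtained a theorem of this kind for actions
on factorial domains, and our aim is to give a simpler proof of it.

We work in their setting. Throughout, $A$ is a factorial domain containing a
field $k$, with unit group $U(A)=U(k)$, and $G$ is a finite group of ring
automorphisms of $A$. The group preserves $k=U(A)\cup\{0\}$, possibly acting
non-trivially on it. We put $R:=A^G$ and fix a \emph{parameter algebra}
$\F\subseteq R$, that is, a polynomial ring in finitely many variables over
$k^G$ such that $A$ is a finitely generated $\F$-module.

\begin{df}
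For a ring $B$ with $\F\subseteq B\subseteq A$, the \emph{quasi-canonical
module} is $B^*:=\Hom_\F(B,\F)$, with $B$ acting by
$(b\cdot\phi)(x):=\phi(bx)$. The ring $B$ is \emph{quasi-Gorenstein} if
$B^*\cong B$ as $B$-modules.
\end{df}

\begin{df}
Let $Z^1(G,U(k))$ be the group of maps $\chi:G\to U(k)$ satisfying
$\chi(gh)=\chi(g)\,g(\chi(h))$. Its quotient by the coboundaries
$g\mapsto g(c)/c$, $c\in U(k)$, is $H^1(G,U(k))$. The $R$-module of
\emph{relative invariants} of type $\chi$ is
$$A_\chi:=\{a\in A\mid g(a)=\chi(g)a\ \text{ for all } g\in G\}.$$
Whenever $x\ne0$ and $g(x)=\chi(g)x$ for all $g$, we call $\chi$ the
\emph{eigen-character} of $x$.
\end{df}

\begin{df}
An element $\sigma\in G$ is a \emph{reflection} if there is a prime element
$p\in A$ which divides $\sigma(a)-a$ for all $a\in A$. The reflections generate
a normal subgroup $W$ of $G$, and we put $S:=A^W$.
\end{df}

A reflection fixes $k$ pointwise, because $k\cap pA=0$. Hence $k\subseteq S$,
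and $Z^1(G/W,U(k))$ is the group of cocycles of $G$ that are trivial on $W$.
For such a cocycle $A_\chi$ coincides with $S_\chi:=S\cap A_\chi$.
Since $G$ and $G/W$ have the same coboundaries,
\begin{equation}\label{infl}
H^1(G/W,U(k))\subseteq H^1(G,U(k)).
\end{equation}

\begin{df}
For a subgroup $H\subseteq G$ let $\Tr_H:=\sum_{h\in H}h$. The \emph{Dedekind
different} $\D_{A,A^H}$ is the inverse of the fractional ideal
$$\D_{A,A^H}^{-1}:=\{x\in\Quot(A)\mid \Tr_H(xA)\subseteq A^H\}.$$
\end{df}

The group $G$ acts on $S^*$, $A^*$ and $\Hom_S(A,S)$ by
$g(\phi):=g\circ\phi\circ g^{-1}$. We write $\cl(I)$ for the class of a
divisorial ideal $I$ in the divisor class group $\C_R$.

\begin{thm}[Fleischmann--Woodcock {\cite[Theorem~1.2]{FW}}]\label{main}
Both $S$ and $A$ are quasi-Gorenstein. There are free generators
$\theta_S$, $\theta_{A,S}$ and $\theta_A=\theta_S\circ\theta_{A,S}$ with
$$S^*=S\cdot\theta_S,\qquad A^*=A\cdot\theta_A,\qquad
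\D_{A,S}^{-1}\cong\Hom_S(A,S)=A\cdot\theta_{A,S},$$
and $\D_{A,R}=\D_{A,S}$ is a principal ideal of $A$. The generators have
eigen-characters $\chi_S\in Z^1(G/W,U(k))$ and
$\chi_A,\chi_{A,S}\in Z^1(G,U(k))$, related by
$\chi_S=\chi_A\chi_{A,S}^{-1}$, and
$$R^*\cong S_{\chi_S^{-1}}=A_{\chi_S^{-1}}$$
as $R$-modules. Moreover:
\begin{enumerate}
\item $R^*$ is isomorphic to a divisorial ideal $I$ of $R$, and the isomorphism
$\ch:\C_R\to H^1(G/W,U(k))$ of Proposition~\ref{class} sends $\cl(I)$ to
$[\chi_S]=[\chi_A/\chi_{A,S}]$.
\item These three conditions are equivalent:
\begin{enumerate}
\item $R$ is quasi-Gorenstein;
\item $[\chi_S]=1$ in $H^1(G/W,U(k))$;
\item $[\chi_A]=[\chi_{A,S}]$ in $H^1(G,U(k))$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rem}
Each generator is unique up to a factor in $U(k)$, so its eigen-character is
unique up to a coboundary. The normalization
$\theta_A=\theta_S\circ\theta_{A,S}$, which is implicit in \cite{FW}, serves only
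to make $\chi_S=\chi_A\chi_{A,S}^{-1}$ an equation of cocycles and not just of
classes.
\end{rem}

The proof in \cite{FW} has two main ingredients. One is Nakajima's analysis
\cite{Nak} of relative invariants through ramification indices and characters of
inertia groups, which provides $\ch$ and the factoriality of $S$. The other is
the theory of the different: $S$ is unramified over $R$ in height one, so
$\D_{S,R}$ is trivial, and the tower formula is applied to
$\F\subseteq R\subseteq S$. For this step $\F$ has to be chosen with $\Quot(A)$
separable over $\Quot(\F)$. Hashimoto \cite{Has} later gave a geometric approach
to actions which are free in codimension one. It covers group schemes too, and
rests on descent and equivariant duality theory.

None of these results is used here. Their place is taken by Lemma~\ref{key},
which is proved by evaluating one explicit polynomial. Three choices of
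coefficients in that lemma give the class group, the module $R^*$ and the
equality of differents. Apart from linear algebra, we use only Gauss's lemma
(a product of primitive polynomials over a factorial domain is primitive), lying
over and incomparability for integral extensions \cite[5.9, 5.10]{AM}, and the
fact that a finite Galois extension of fields has non-zero trace. The argument
is the same for every parameter algebra $\F$, separable or not.

The devices themselves are classical. Working with a generic element and the
contents of its differences with its conjugates is Kronecker's method, used for
the different of a number field by Hilbert \cite{Hil}; see \cite{Fer} for a
modern treatment of generic elements. Identity \eqref{identity} below is a form,
with denominators, of the Galois coordinates of Chase, Harrison and Rosenberg
\cite{CHR}. For $W=1$, Lemma~\ref{key} amounts to Auslander's theorem \cite{Aus}
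that ${\rm End}_R(A)$ is the skew group ring. The twisted sums in
Corollary~\ref{three} are those of the usual proof of Hilbert's Theorem~90.
Attaching a cocycle to a divisor is Samuel's Galois descent \cite{Sam}, and
Lemma~\ref{gcd} is a form of the known factoriality of the invariants of a
reflection group \cite{Dress,Nak}. Our contribution is the short route from these
ideas to Theorem~\ref{main}.

\section{Common divisors and modules of rank one}\label{rank_one}

Put $\EE:=\Quot(\F)$ and $\LL:=\Quot(A)$. For a ring $B$ with
$\F\subseteq B\subseteq A$, the domain $\EE B$ has finite dimension over $\EE$,
so $\EE B=\Quot(B)$. In particular $\LL=\EE A$, whence $\Quot(S)=\LL^W$ and
$\KK:=\Quot(R)=\LL^G$. Extending linear maps to quotient fields, we identify
$$B^*=\{\phi\in\Hom_\EE(\EE B,\EE)\mid\phi(B)\subseteq\F\}.$$

\emph{Greatest common divisors are always taken with respect to $A$.}
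Let $M\subseteq\LL$ be a set which contains a non-zero element and has a common
denominator in $A$. Taking the least exponent of each prime gives an element
$0\ne d=\gcd(M)\in\LL$, unique up to $U(k)$, such that
$$M\subseteq yA\iff d\in yA\qquad(y\in\LL).$$
Equations between gcd's are read up to units. Comparing exponents shows that
$\gcd(MN)=\gcd(M)\gcd(N)$.

\begin{lemma}\label{gcd}
Let $d=\gcd(M)$. If $M\subseteq\LL^W$, then $d\in\LL^W$. If $M\subseteq\KK$,
then $d$ has an eigen-character in $Z^1(G/W,U(k))$.
\end{lemma}

\begin{proof}
If $g\in G$ fixes $M$ pointwise, then $g(d)$ is another gcd of $M$, so
$\chi(g):=g(d)/d\in U(k)$. For both claims it remains to see that
$\chi(\sigma)=1$ if $\sigma$ is a reflection, say with prime $p$. Some
$a\in d^{-1}M\subseteq A$ is not divisible by $p$. But $p$ divides
$\sigma(a)-a=(\chi(\sigma)^{-1}-1)a$, so $\chi(\sigma)^{-1}-1\in k\cap pA=0$.
\end{proof}

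The next two statements are standard facts about reflexive modules, for which we
include direct proofs.

\begin{lemma}\label{extend}
Let $\F\subseteq B\subseteq A$ be a ring, $J\ne0$ an ideal of $B$ with
$\gcd(J)=1$, and $\phi\in\Hom_\EE(\EE B,\EE)$. If $\phi(J)\subseteq\F$, then
$\phi\in B^*$.
\end{lemma}

\begin{proof}
Suppose that a prime element $\pi$ of $\F$ divides the reduced denominator of
$\phi(b)$ for some $b\in B$. For $c\in J\cap\F$ we have $c\phi(b)=\phi(cb)\in\F$,
so $J\cap\F\subseteq\pi\F$. Lying over, applied to $\F/(J\cap\F)\subseteq B/J$ and
then to $B\subseteq A$, gives a prime ideal $Q\supseteq J$ of $A$ with
$Q\cap\F=\pi\F$. It contains a prime factor $p\in A$ of $\pi$. The primes
$pA\subseteq Q$ both lie over $\pi\F$, so they are equal by incomparability. Thus
$J\subseteq pA$, contrary to $\gcd(J)=1$.
\end{proof}

\begin{prp}\label{free}
For $B=A$ and for $B=S$, the $B$-module $B^*$ is free of rank one.
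\end{prp}

\begin{proof}
Counting dimensions over $\EE$ shows that $\Hom_\EE(\EE B,\EE)$ is
one-dimensional over $\EE B$; let $\theta$ be a basis. The module $B^*$ is
non-zero and finitely generated, so $B^*=J\cdot\theta$ for a fractional ideal
$J\ne0$ of $B$. Now $d:=\gcd(J)$ lies in $\EE B$, by Lemma~\ref{gcd} in the case
$B=S$. Replacing $J$ by $d^{-1}J$ and $\theta$ by $d\cdot\theta$, we may assume
that $\gcd(J)=1$, and hence that $J\subseteq A\cap\EE B=B$. For $j\in J$ we have
$\theta(j)=(j\cdot\theta)(1)\in\F$. So $\theta\in B^*$ by Lemma~\ref{extend}, and
$B^*=B\cdot\theta$.
\end{proof}

\section{Relative invariants and ideal classes}\label{rel_inv}

The following lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $T=\sum_{g\in G/W}c_g\,g:S\to\LL$, with coefficients $c_g\in\LL$. If
$y\in\LL$ and $T(S)\subseteq yA$, then $c_1\in yA$.
\end{lemma}

\begin{proof}
Let $a_0,\dots,a_m$ generate $A$ as an $\F$-module. Take indeterminates $t$ and
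$X$, fixed by $G$, and put
$$u:=\sum_{i=0}^m a_it^i,\qquad
f(X):=\prod_{h\in G,\ h\notin W}\bigl(X-h(u)\bigr).$$
The group $W$ permutes the factors of $f$, so $f\in S[t,X]$, and applying $T$ to
its coefficients gives $Tf\in yA[t,X]$. If $g\in G$ is not in $W$, then $g(f)$
has the factor $X-u$, which comes from $h=g^{-1}$. Substituting $X=u$ in $Tf$
therefore leaves a single term:
\begin{equation}\label{identity}
c_1\prod_{h\in G,\ h\notin W}\bigl(u-h(u)\bigr)=(Tf)(u)\in yA[t].
\end{equation}
Each factor $u-h(u)\in A[t]$ is non-zero, as $h\ne1$. It is also primitive: a
prime dividing every $a_i-h(a_i)$ would divide $a-h(a)$ for all $a\in A$, by
$\F$-linearity, and $h$ would be a reflection. By Gauss's lemma the product in
\eqref{identity} is a non-zero primitive polynomial. Hence $c_1\in yA$.
\end{proof}

Let $\tr:=\sum_{g\in G/W}g:\LL^W\to\KK$ be the relative trace.

\begin{cor}\label{three}\leavevmode
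\begin{enumerate}
\item If $\chi\in Z^1(G/W,U(k))$, then $A_\chi\ne0$ and $\gcd(A_\chi)=1$.
\item The ideal $\tr(S)$ of $R$ is non-zero, and $\gcd(\tr(S))=1$.
\item If $x\in\LL^W$ and $\tr(xS)\subseteq R$, then $x\in S$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $c_g=\chi(g)^{-1}$. Then $h(c_g)=\chi(h)c_{hg}$, so $T(S)\subseteq A_\chi$.
Since $c_1=1$, Lemma~\ref{key} shows that $T(S)\not\subseteq yA$ when $y$ is zero
or a prime element. This proves (i), and the case $c_g=1$ proves (ii). For (iii),
take $c_g=g(x)$ and $y=1$ to get $x\in A\cap\LL^W=S$.
\end{proof}

The ring $R=A\cap\KK$ is a noetherian normal domain. For a non-zero fractional
ideal $I$ of $R$ put $I^{-1}:=\{y\in\KK\mid yI\subseteq R\}$ and
$\overline I:=(I^{-1})^{-1}$. Recall that $I$ is \emph{divisorial} if
$I=\overline I$, and that $\C_R$ is the group of divisorial fractional ideals,
with product $\overline{IJ}$, modulo the principal ones. We can now deduce
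Nakajima's isomorphism, in the explicit form used in \cite[Theorem~3.4]{FW}.

\begin{prp}[Nakajima \cite{Nak}]\label{class}
Sending $\cl(I)$ to the class of the eigen-character of $\gcd(I)$ defines an
isomorphism
$$\ch:\C_R\to H^1(G/W,U(k)).$$
For each $\chi\in Z^1(G/W,U(k))$, the module $A_{\chi^{-1}}$ is isomorphic to a
divisorial ideal $I\subseteq R$ with $\ch(\cl(I))=[\chi]$.
\end{prp}

\begin{proof}
Let $I$ be any non-zero fractional ideal of $R$. By Lemma~\ref{gcd},
$d:=\gcd(I)$ has an eigen-character $\chi\in Z^1(G/W,U(k))$. As $R=A\cap\KK$,
$$I^{-1}=\{y\in\KK\mid yI\subseteq A\}=\KK\cap d^{-1}A=d^{-1}A_\chi .$$
By Corollary~\ref{three}(i) this has gcd $d^{-1}$. Repeating the argument with
$I^{-1}$ gives
\begin{equation}\label{closure}
\overline I=dA_{\chi^{-1}},\qquad\gcd(\overline I)=d.
\end{equation}
Multiplying $d$ by an element of $U(k)$ or of $U(\KK)$ does not change $[\chi]$,
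so $\ch$ is well defined. It is a homomorphism because
$\gcd(\overline{IJ})=\gcd(IJ)=\gcd(I)\gcd(J)$. If $[\chi]=1$, we can multiply $d$
by a unit to make $\chi=1$, and then $\overline I=dR$ by \eqref{closure}. So
$\ch$ is injective.

Now let $\chi$ be given. By Corollary~\ref{three}(i) there is $0\ne a\in A_\chi$,
and the ideal $I:=aA_{\chi^{-1}}$ of $R$ has gcd $a$. It is divisorial by
\eqref{closure}, and $\ch(\cl(I))=[\chi]$. This proves surjectivity and the last
claim.
\end{proof}

\section{The quasi-canonical module of the ring of invariants}\label{q_can}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The generators.} Proposition~\ref{free} gives free generators $\theta_S$ of
$S^*$ and $\theta_A$ of $A^*$. By adjunction there are $A$-linear isomorphisms
$$\Hom_S(A,S)\cong\Hom_S(A,\Hom_\F(S,\F))\cong\Hom_\F(A,\F),$$
whose composite is $\psi\mapsto\theta_S\circ\psi$. So $\Hom_S(A,S)$ has a free
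generator $\theta_{A,S}$ with $\theta_A=\theta_S\circ\theta_{A,S}$. On all three
modules $g(b\cdot\phi)=g(b)\cdot g(\phi)$, so $g\in G$ takes a free generator to a
free generator, that is, to a multiple by an element of $U(S)=U(A)=U(k)$. Thus the
eigen-characters exist, and $\chi_S$ is trivial on $W$ because $W$ acts trivially
on $S^*$. Since $g(\theta_A)=g(\theta_S)\circ g(\theta_{A,S})$ and $\theta_{A,S}$
is $k$-linear, $\chi_A=\chi_S\chi_{A,S}$.

\smallskip
\emph{The different.} The trace $\Tr_W$ is non-zero, so it is a basis of the
one-dimensional $\LL$-space $\Hom_{\LL^W}(\LL,\LL^W)$. Hence
$x\mapsto x\cdot\Tr_W$ is an isomorphism $\D_{A,S}^{-1}\cong\Hom_S(A,S)$. So
$\D_{A,S}^{-1}$ is a principal fractional ideal containing $A$, and $\D_{A,S}$ is
a principal ideal of $A$. For $x\in\LL$, the set $\Tr_W(xA)$ is an $S$-submodule
of $\LL^W$, and Corollary~\ref{three}(iii) gives
$$\Tr_G(xA)=\tr(\Tr_W(xA))\subseteq R\iff\Tr_W(xA)\subseteq S.$$
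Therefore $\D_{A,R}=\D_{A,S}$.

\smallskip
\emph{The module $R^*$.} An element $s\cdot\theta_S$ is $G$-invariant exactly when
$g(s)\chi_S(g)=s$ for all $g$, so $(S^*)^G=S_{\chi_S^{-1}}\cdot\theta_S$. We show
that the $R$-linear map
$$R^*\to(S^*)^G,\qquad\phi\mapsto\phi\circ\tr,$$
is bijective. As $\tr\ne0$, there is $z\in\LL^W$ with $\tr(z)=1$. Then
$\phi(y)=(\phi\circ\tr)(zy)$ for $y\in\KK$, which proves injectivity. Given
$\psi\in(S^*)^G$, define $\phi\in\Hom_\EE(\KK,\EE)$ by $\phi(y):=\psi(zy)$. For
$s\in S$, the invariance of $\psi$ gives
$$\phi(\tr(s))=\sum_{g\in G/W}\psi\bigl(z\,g(s)\bigr)
=\sum_{g\in G/W}\psi\bigl(g^{-1}(z)\,s\bigr)=\psi(s).$$
So $\phi\circ\tr=\psi$, and $\phi$ maps the ideal $\tr(S)$ into $\F$. By
Corollary~\ref{three}(ii) and Lemma~\ref{extend}, $\phi\in R^*$. Hence
$R^*\cong S_{\chi_S^{-1}}=A_{\chi_S^{-1}}$.

\smallskip
\emph{Statements {\rm(i)} and {\rm(ii)}.} Statement (i) is now
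Proposition~\ref{class} with $\chi=\chi_S$. The ideal $I\cong R^*$ is isomorphic to
$R$ if and only if it is principal, and since $\ch$ is injective this means
$[\chi_S]=1$. So (a) and (b) are equivalent. Finally (b) and (c) are equivalent by
\eqref{infl} and $\chi_S=\chi_A\chi_{A,S}^{-1}$.
\end{proof}

\end{document}
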